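\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qtn}[thm]{Question}
\newtheorem*{cvn}{Convention}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ss}{\mathbb S}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textit{Step #1:}}

\begin{document}

\title[Alternating circles and hypersurfaces]{Alternating circles and the topology of\\ hypersurfaces of spherical space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon N^n\to\Ss^{n+1}$ be a closed immersed hypersurface and $2\le k\le n$. The first main result states that if the principal radii of $f$ miss a closed arc of length $\frac\pi k$, then $2(k-1)!$ annihilates the fundamental class of $N$ in the integral homology of $\pi_1(N)$. Thus every rationally essential hypersurface has a principal curvature of absolute value at least $\cot\frac{\pi}{2n}$, about twice the bound that scalar curvature gives for tori. The same bound holds for certain lens spaces, to which scalar curvature methods cannot apply. The Clifford torus and Cartan's hypersurface of $\Ss^4$ are extremal.

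This follows from the second main result, which is purely topological: an immersed band whose class is not so annihilated contains a round circle that touches the two sides of the band alternately $2k$ times.

The third main result bounds the width of bands in normed spaces. It shows that Gromov's tori, and their exponent $\frac32$, are optimal when width is measured in the sup norm.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\begin{cvn}
The integer $n$ is at least $2$. Manifolds are smooth and oriented, and those called $M$, $N$ or $W$ are connected. Homology and cohomology have integer coefficients. Hypersurfaces are immersed, and need not be embedded.
\end{cvn}

\subsection*{Topological rigidity}
Let $f\colon N^n\to M^{n+1}$ be a hypersurface of a spherical space form. Following \cite{Zuehlke}, call $\rho\in\R/\pi\Z$ a \emph{principal radius} of $f$ if $\cot\rho$ is a principal curvature of $f$ at some point. Our starting point is the following extension of a theorem of do Carmo and Warner \cite{CarWar}.

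\begin{thm}[Z\"uhlke \cite{Zuehlke}]\label{T:Z}
If $N$ is complete and the principal radii of $f$ lie in an interval of length less than $\frac\pi2$, then the universal cover of $N$ is diffeomorphic to $\Ss^n$. If $M=\Ss^{n+1}$, so is $N$ itself.
\end{thm}

Products of two spheres show that $\frac\pi2$ cannot be increased. Z\"uhlke asks whether all rigidity ends there. Given an interval $J\subset(0,\pi)$ longer than $\frac\pi2$, can every closed $N^n$ that immerses in $\Ss^{n+1}$ be immersed with principal radii in $J$? In a quantitative form, this is Gromov's problem of finding the least curvature with which a given manifold can be immersed in a sphere or a ball \cite{Gromov1,Gromov2,Gromov3}. We show that much rigidity survives until the length of $J$ is within $\frac\pi n$ of $\pi$, and that it is arithmetic in nature.

\begin{dfn}[$\gen N$, rationally essential]
For $N^n$ closed, let $\gen N\in H_n(B\pi_1(N))$ be the image of the fundamental class under the classifying map of the universal cover. If $\gen N$ has infinite order, $N$ is \emph{rationally essential}. This is the case for tori, for all aspherical manifolds, and for any manifold that maps to an aspherical one with nonzero degree.
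\end{dfn}

\begin{thm}[gaps between principal radii]\label{T:main}
Let $f\colon N^n\to\Ss^{n+1}$ be a closed hypersurface and $2\le k\le n$. Suppose that some closed arc of length $\frac\pi k$ in $\R/\pi\Z$ contains no principal radius of $f$. Then
\[
2\,(k-1)!\,\gen N=0 .
\]
In particular, this holds if all principal curvatures satisfy $|\kappa|<\cot\frac{\pi}{2k}$.
\end{thm}

\begin{crl}[essential hypersurfaces]\label{C:essential}
Let $f\colon N^n\to M^{n+1}$ be a closed, rationally essential hypersurface of a spherical space form. Then every closed arc of length $\frac\pi n$ contains a principal radius of $f$. Hence $\max|\kappa|\ge\cot\frac{\pi}{2n}$.
\end{crl}

\begin{crl}[order of the fundamental group]\label{C:order}
Let $f\colon N^n\to M^{n+1}$ be a hypersurface of a spherical space form, where the universal cover of $N$ is a homotopy sphere. If the principal radii of $f$ miss a closed arc of length $\frac\pi k$, with $2\le k\le n$, then
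\[
|\pi_1(N)|\quad\text{divides}\quad 2\,(k-1)!\,|\pi_1(M)| .
\]
\end{crl}

\begin{exm}[sharpness]
The Clifford torus of $\Ss^3$ has principal radii $\frac\pi4$ and $\frac{3\pi}4$. Cartan's minimal hypersurface of $\Ss^4$ has principal radii $\frac\pi6,\frac\pi2,\frac{5\pi}6$; see \cite{CecRya}. It is the quotient of $\Ss^3$ by the quaternion group, so its class has order $8$, which does not divide $2\cdot2!$. Thus for $k=n=2$ and $k=n=3$ the length $\frac\pi k$ in Theorem~\ref{T:main} cannot be reduced.
\end{exm}

\begin{exm}[lens spaces]\label{E:lens}
Let $p\ge5$ be prime, $m=\frac{p-1}2$ and $n=p-2$. Let $N^n$ be the quotient of $\Ss^n\subset\C^m$ by $\Z/p$ acting with weights $1,\dots,m$. By \cite{EMSS}, a lens space of odd prime order $p$ with weights $b_1,\dots,b_m$ is stably parallelizable if $m\le p$ and $\sum_ib_i^{2j}\equiv0\pmod p$ for $0<2j<m$. Our weights satisfy these conditions, so $N$ immerses in $\Ss^{n+1}$ by Hirsch's theorem \cite{Hirsch}. Since $p$ does not divide $2(n-1)!$, \emph{every} such immersion has $\max|\kappa|\ge\cot\frac{\pi}{2n}$. Yet $N$ carries a metric of constant positive curvature.
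\end{exm}

\subsection*{Alternating circles}
Theorem~\ref{T:main} is a consequence of a statement that involves no curvature.

\begin{dfn}[band, width]
A \emph{band} is a compact manifold $W^{n+1}$ whose boundary is divided into two nonempty unions of components, $\partial_-W$ and $\partial_+W$. Let $\gen W\in H_n(B\pi_1(W))$ be the image of $[\partial_+W]$. Given a length metric on $W$, its \emph{width} is the distance from $\partial_-W$ to $\partial_+W$. A loop in $W$ \emph{alternates $2k$ times} if it sends $2k$ cyclically ordered points alternately to $\partial_-W$ and to $\partial_+W$. The length of such a loop is at least $2k$ times the width.
\end{dfn}

\begin{thm}[alternating circles]\label{T:circles}
Let $F\colon W^{n+1}\to\Ss^{n+1}$ be an immersion of a band. Suppose that $1\le k\le n$ and $2(k-1)!\,\gen W\ne0$. Then $W$ contains a contractible loop that alternates $2k$ times and that $F$ maps bijectively onto a round circle. In particular, the width of $W$ in the induced metric is at most $\frac\pi k$.
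\end{thm}

The closest earlier result is Gromov's inequality \cite{Gromov1}: a band over $T^n$ with scalar curvature at least $n(n+1)$ has width at most $\frac{2\pi}{n+1}$. Cecchini \cite{Cecchini} and Zeidler \cite{Zeidler} proved it in all dimensions for bands over spin manifolds with nonzero Rosenberg index. It gives $\max|\kappa|\ge\cot\frac\pi{n+1}$ for tori, and so it already answers Z\"uhlke's question negatively when $n\ge4$. The bound $\frac\pi2$ for bands over $T^2$ is due to Zhu \cite{Zhu}. Results at the Clifford threshold in all dimensions are due to Ge \cite{Ge} and to Chow and Wan \cite{ChoWan}.

Theorem~\ref{T:circles} goes beyond what a lower bound on scalar curvature can give, in two ways. First, $\frac{2\pi}{n+1}$ is optimal under that hypothesis, whereas we obtain $\frac\pi n$. Second, if $N$ is a lens space, then $N\times[0,w]$ has product metrics of arbitrarily large scalar curvature for every $w$. We know of no earlier lower bound, linear in $n$, for the curvature of hypersurfaces that admit positive scalar curvature.

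\subsection*{The exponent $\frac32$}
Gromov embeds $T^n$ in the unit ball of $\R^{n+1}$ with curvature $O(n^{3/2})$, and asks whether linear growth can be achieved \cite[\S1.1]{Gromov2}. We do not settle this question. We do settle its analogue in which width is measured in the sup norm, and there the answer is negative.

\begin{thm}[bands in normed spaces]\label{T:normed}
Let $F\colon W^{n+1}\to\R^{n+1}$ be an immersion of a band with $n!\,\gen W\neq0$. Let $w$ be the width of $W$ in the length metric induced by a norm $\|\cdot\|$.
\begin{enumerate}
\item[(a)] If $F(W)$ lies in the unit ball of $\|\cdot\|$, then $w\le\frac{\pi}{n+1}$.
\item[(b)] If $\|\cdot\|$ is the sup norm and $F(W)\subset[-1,1]^{n+1}$, then $w\le\frac2{n+1}$.
\item[(c)] If $\|\cdot\|$ is the sup norm and $F(W)$ lies in the euclidean unit ball, then $w\le12\,(n+1)^{-3/2}$.
\end{enumerate}
When $n+1$ is a power of $2$, bands over $T^n$ show that \textup{(b)} is sharp and that \textup{(c)} is sharp up to a factor of $6$.
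\end{thm}

All three theorems come from one Borsuk--Ulam argument for the circle group, of the type used by Fadell and Rabinowitz \cite{FadRab}. It was suggested by the work of Cieliebak and Mohnke on Lagrangian capacities \cite{CieMoh}. Indeed, an embedded band over $N$ determines a Lagrangian copy of $N\times\Ss^1$ in the cotangent bundle, whose actions are multiples of the width. Round circles take the place of their holomorphic curves, and no symplectic geometry is used below.

\subsection*{Outline of the sections}
In \S\ref{S:families} we describe the families of loops that will be used and study their lifts to a band. The Borsuk--Ulam theorem is proved in \S\ref{S:BU}. It is applied to spheres in \S\ref{S:spheres} and to normed spaces in \S\ref{S:normed}, which ends with two open problems.

\section{Families of loops}\label{S:families}

In this section and the next, $Y$ is either $\Ss^{n+1}$ or $\R^{n+1}$. Loops are parametrized by $\R/2\pi\Z$.

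\begin{dfn}[family of loops]\label{D:family}
Let $X$ be a manifold with boundary, $E\to X$ a principal $\Ss^1$-bundle and $\gamma\colon E\to Y$ a continuous map. For $e\in E$, define a loop by $\gamma_e(\phi)=\gamma(e^{i\phi}\cdot e)$. These data form a \emph{family of loops} if:
\begin{enumerate}
\item[(i)] For each compact $C\subset Y$, the set of $e$ such that $\gamma_e$ lies in $C$ is compact, and these loops are uniformly Lipschitz.
\item[(ii)] The loops over $\partial X$ are constant, and the resulting map $\partial X\to Y$ is a smooth fiber bundle whose fiber $Z$ is closed, connected and of even dimension $2q$.
\end{enumerate}
Thus $\dim X=n+2q+2$. Let $L\to X$ be the complex line bundle whose sections are the functions $E\to\C$ of weight $1$, and let $u=c_1(L)$. The \emph{degree} of the family is $d=|u^q[Z]|$.
\end{dfn}

\begin{exm}[round circles]\label{E:round}
Let $X$ be the set of pairs $(P,c)$, where $P\subset\R^{n+2}$ is an oriented $2$-plane through the origin, $c\in P^\perp$ and $|c|\le1$. This is a disk bundle over a simply connected Grassmannian, hence it is compact and orientable. Let $E$ consist of the triples $(P,c,v)$ with $v\in P$ a unit vector. The circle acts by rotating $v$. Set
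\[
\gamma(P,c,v)=c+\sqrt{1-|c|^2}\;v\ \in\Ss^{n+1}.
\]
For $|c|<1$ the loop is a round circle traversed once. For $|c|=1$ it is constant.

The fiber $Z$ over $c\in\Ss^{n+1}$ is the Grassmannian of oriented $2$-planes in $c^\perp$. This is the quadric $\sum z_j^2=0$ in $\C P^n$, and $u|_Z$ is the hyperplane class up to sign. Therefore $q=n-1$ and $d=2$.
\end{exm}

\begin{exm}[waves]\label{E:waves}
Let $\omega\colon\R/2\pi\Z\to[-1,1]$ be Lipschitz and surjective. Set
\[
E=\R^{n+1}\times[0,\infty)\times\Ss^{2n+1},\qquad X=\R^{n+1}\times[0,\infty)\times\C P^n .
\]
For $e=(c,r,a)$, where $a\in\C^{n+1}$ is a unit vector, let the $m$-th coordinate of $\gamma(e)\in\R^{n+1}$ be
\[
c_m+r\,|a_m|\,\omega(\arg a_m)\qquad(1\le m\le n+1).
\]
This is continuous also where $a_m=0$. Along $\gamma_e$ the $m$-th coordinate covers the interval with center $c_m$ and radius $r|a_m|$, which gives (i). Here $Z=\C P^n$, so $q=n$ and $d=1$. For $\omega=\cos$ the loops are the ellipses $\phi\mapsto c+r\operatorname{Re}(e^{i\phi}a)$.
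\end{exm}

Fix a family of loops and an immersion $F\colon W^{n+1}\to Y$ of a band. Write $G=\pi_1(W)$ and let $W^\circ$ be the interior of $W$. Define
\[
\mathcal E=\{(e,\lambda):\ e\in E,\ \lambda\text{ is a contractible loop in }W,\ F\circ\lambda=\gamma_e\},
\]
with the uniform topology on loops. The circle acts freely on $\mathcal E$, by acting on $e$ and shifting the parameter of $\lambda$. Let $\mathcal E^\circ$ be the open subset where $\lambda$ lies in $W^\circ$, and put $\mathcal X=\mathcal E^\circ/\Ss^1$.

\begin{lem}[lifted loops]\label{L:lifts}
\leavevmode
\begin{enumerate}
\item[(a)] $\mathcal E$ is compact.
\item[(b)] $\mathcal X$ is an oriented manifold with boundary, of dimension $n+2q+2$. Taking the value of a constant loop defines a bundle $b\colon\partial\mathcal X\to W^\circ$, which is the pull-back of $\partial X\to Y$ under $F$.
\item[(c)] The composition of $b$ with the classifying map $W\to BG$ extends to a map $\mathcal X\to BG$.
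\end{enumerate}
\end{lem}

\begin{proof}
Give $W$ the Riemannian metric induced by $F$. Then $\lambda$ and $\gamma_e$ have the same speed. By \ref{D:family}\,(i) with $C=F(W)$, the points $e$ range over a compact set and the loops $\lambda$ are uniformly Lipschitz. Uniformly close loops in $W$ are homotopic, so contractibility passes to limits. Now (a) follows from the Arzel\`a--Ascoli theorem.

Let $(e,\lambda)\in\mathcal E^\circ$. The map $F$ is a local diffeomorphism along $\lambda$. Hence every loop close to $\gamma_e$ has exactly one lift close to $\lambda$, and this lift is closed and contractible. Thus $\mathcal E^\circ\to E$ is an equivariant local homeomorphism, and it induces a local homeomorphism $\mathcal X\to X$. Pull back the smooth structure and the orientation. Since lifts of constant loops are constant, (b) follows.

For (c), consider the pairs $(e,\tilde\lambda)$, where $\tilde\lambda$ is a loop in the universal cover $\tilde W$ whose projection $\lambda$ satisfies $(e,\lambda)\in\mathcal E^\circ$. All lifts of a contractible loop are closed, so these pairs form a principal $G$-bundle over $\mathcal E^\circ$. The circle acts on this bundle, commutes with $G$, and acts freely on the base. Hence the bundle descends to $\mathcal X$. Over $\partial\mathcal X$ it is the pull-back of $\tilde W\to W$ under $b$. Its classifying map, adjusted by a homotopy, is the required extension.
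\end{proof}

We shall also need a classical fact.

\begin{lem}[Sturm/Hurwitz]\label{L:SH}
Let $g\colon\R/2\pi\Z\to\R$ be continuous and not identically zero. Suppose that $\int g(\phi)e^{-ij\phi}\,d\phi=0$ for $0\le j<k$. Then $g$ is alternately positive and negative at some $2k$ cyclically ordered points.
\end{lem}

\begin{proof}
Otherwise there are $2l\le2k-2$ points $\phi_1,\dots,\phi_{2l}$ that divide the circle into arcs on which $g$ is alternately nonnegative and nonpositive. (If $l=0$, then $g$ has one sign.) The function $T(\phi)=\prod_m\sin\frac{\phi-\phi_m}{2}$ is a trigonometric polynomial of degree $l<k$, and $gT$ does not change sign. Hence $\int gT\ne0$, contrary to the hypothesis.
\end{proof}

\section{A Borsuk--Ulam theorem for bands}\label{S:BU}

Each vanishing Fourier coefficient in Lemma~\ref{L:SH}, other than the mean, costs one complex parameter of the family. The parameters that remain can be spent on further equivariant conditions, which are represented below by $\eta$.

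\begin{prp}\label{P:BU}
Fix a family of loops with invariants $q$ and $d$, and an immersion $F\colon W\to Y$ of a band. Let $1\le k\le q+1$, and let $\eta\colon E\to\C^{q+1-k}$ be continuous, with $\eta(e^{i\phi}\cdot e)=e^{i\phi}\eta(e)$. Suppose that
\[
d\,(k-1)!\,\gen W\ne0 .
\]
Then there exists $(e,\lambda)\in\mathcal E$ such that $\eta(e)=0$ and $\lambda$ alternates $2k$ times.
\end{prp}

\begin{proof}
Let $t\colon W\to\R$ be continuous, with $t=\pm1$ on $\partial_\pm W$. Define functions on $\mathcal E$ by
\[
t_j(e,\lambda)=\frac1{2\pi}\int_0^{2\pi}t(\lambda(\phi))\,e^{-ij\phi}\,d\phi ,
\]
and set $s=(t_0,t_1,\dots,t_{k-1},\eta)$. We first prove the following claim.
\begin{equation}\tag{$*$}\label{E:claim}
\text{There is a zero $(e,\lambda)$ of $s$ such that $\lambda$ meets $\partial W$.}
\end{equation}
Assume in Steps 1--3 that \eqref{E:claim} is false.

\step1 \emph{The zeros of $s$ determine a class $\zeta\in H_n(\partial\mathcal X)$ that vanishes in $H_n(\mathcal X)$.}

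The function $t_0$ is real and invariant, $t_j$ has weight $j$, and $\eta$ has weight $1$. We continue to write $L$ and $u$ for their pull-backs to $\mathcal X$. Then $s$ is a section over $\mathcal X$ of the oriented bundle $\R\oplus V$, where
\[
V=L\oplus L^2\oplus\dots\oplus L^{k-1}\oplus L^{\oplus(q+1-k)} .
\]
The bundle $V$ has complex rank $q$ and Euler class $(k-1)!\,u^q$.

By assumption, all zeros of $s$ in $\mathcal E$ lie in $\mathcal E^\circ$. By Lemma~\ref{L:lifts}\,(a), the zero set of $s$ in $\mathcal X$ is therefore compact. Pulling back the Thom class of $\R\oplus V$ under $s$, we obtain a compactly supported class
\[
\varepsilon\in H_c^{2q+1}(\mathcal X).
\]
Its Poincar\'e--Lefschetz dual lies in $H_{n+1}(\mathcal X,\partial\mathcal X)$. Let $\zeta\in H_n(\partial\mathcal X)$ be the boundary of this dual. Then $\zeta$ vanishes in $H_n(\mathcal X)$, and up to sign it is the Poincar\'e dual of $\varepsilon|_{\partial\mathcal X}$. (Geometrically, a generic perturbation of $s$ vanishes on a compact oriented $(n+1)$-manifold, whose boundary represents $\zeta$.)

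\step2 \emph{In $H_n(W)$ we have $b_*\zeta=\pm\,d\,(k-1)!\,[\partial_+W]$.}

The set $t^{-1}(0)$ is a compact subset of $W^\circ$. Hence $t$ pulls back the generator of $H^1(\R,\R\smallsetminus\{0\})$ to a class $\tau\in H^1_c(W^\circ)$. Since $t$ has opposite signs on the two sides of the band, the Poincar\'e dual of $\tau$ is $\pm[\partial_+W]$.

On $\partial\mathcal X$ the loops are constant, so $t_0=t\circ b$. The map $b$ is proper, so $t_0$ alone has compact zero set there. Scaling the $V$-component of $s$ to zero is thus a homotopy through sections that vanish only inside one compact set. It follows that
\[
\varepsilon|_{\partial\mathcal X}=b^*\tau\smile(k-1)!\,u^q .
\]
The class $u^q$ integrates to $\pm d$ over the fibers of $b$. The projection formula now gives the assertion.

\step3 \emph{The claim \eqref{E:claim} holds.}

By Step 2, the map $\partial\mathcal X\to W\to BG$ sends $\zeta$ to $\pm d\,(k-1)!\,\gen W$, which is not zero. By Lemma~\ref{L:lifts}\,(c) this map extends over $\mathcal X$, so by Step 1 it sends $\zeta$ to zero. This contradiction proves \eqref{E:claim}.

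\step4 \emph{There is an alternating loop with $\eta=0$.}

Let $\delta>0$ be small enough that the $\delta$-neighborhoods $U_\pm$ of $\partial_\pm W$ are disjoint. Choose $t$ so that $\pm t\ge0$ on $U_\pm$ and $t=0$ outside $U_-\cup U_+$. Let $(e_\delta,\lambda_\delta)$ be given by \eqref{E:claim}. The function $t\circ\lambda_\delta$ is not identically zero, because $\lambda_\delta$ meets $\partial W$. By Lemma~\ref{L:SH}, $\lambda_\delta$ sends $2k$ cyclically ordered points alternately to $U_-$ and $U_+$.

Let $\delta\to0$. By Lemma~\ref{L:lifts}\,(a), along a subsequence the pairs $(e_\delta,\lambda_\delta)$ converge to some $(e,\lambda)\in\mathcal E$, and the $2k$ points converge as well. Then $\eta(e)=0$, and $\lambda$ sends the limit points alternately to $\partial_-W$ and $\partial_+W$. Consecutive limit points are distinct because these two sets are disjoint.
\end{proof}

\section{Hypersurfaces of spherical space forms}\label{S:spheres}

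\begin{proof}[Proof of Theorem~\ref{T:circles}]
Apply Proposition~\ref{P:BU} to the family of Example~\ref{E:round}, for which $q+1=n$ and $d=2$, with $\eta\equiv0$. The resulting loop $\lambda$ is not constant, so $F\circ\lambda$ is a round circle traversed once. Its length is at most $2\pi$, and at least $2k$ times the width.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The set of principal radii is compact. Hence it misses the image in $\R/\pi\Z$ of an interval $[\alpha,\beta]$ with $\beta-\alpha>\frac\pi k$. Let $\nu$ be the Gauss map of $f$, and define
\[
F\colon W=N\times[\alpha,\beta]\to\Ss^{n+1},\qquad F(p,r)=\cos r\,f(p)+\sin r\,\nu(p).
\]
If $v$ is a principal direction with principal radius $\rho$, then, as in \cite[\S1]{Zuehlke},
\[
dF(v)=\frac{\sin(\rho-r)}{\sin\rho}\,df(v)\ne0 .
\]
Moreover, $\partial_rF$ is a unit vector orthogonal to $df(TN)$. So $F$ is an immersion, and the induced metric has the form $dr^2+g_r$. Its width is $\beta-\alpha>\frac\pi k$. Since $\gen W=\pm\gen N$, Theorem~\ref{T:circles} gives $2(k-1)!\,\gen N=0$.

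If all $|\kappa|<\cot\frac\pi{2k}$, then the principal radii miss $[-\frac\pi{2k},\frac\pi{2k}]$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{C:essential} and \ref{C:order}]
Let $\hat N\to N$ be the covering associated with the kernel of $\pi_1(N)\to\pi_1(M)$. Its degree $m$ divides $|\pi_1(M)|$. The map $f$ lifts to an immersion $\hat N\to\Ss^{n+1}$ with the same principal radii.

The class $\gen{\hat N}$ maps to $m\gen N$. So if $N$ is rationally essential, then so is $\hat N$. Theorem~\ref{T:main} with $k=n$ now gives Corollary~\ref{C:essential}.

Suppose that the universal cover of $N$ is a homotopy sphere, and let $G=\pi_1(\hat N)$. A model of $BG$ is obtained from $\hat N$ by attaching one $(n+1)$-cell along a generator of $\pi_n(\hat N)\cong\Z$, and then cells of higher dimension. That generator has degree $\pm|G|$, so $\gen{\hat N}$ has order $|G|$. By Theorem~\ref{T:main}, $|G|$ divides $2(k-1)!$. Since $|\pi_1(N)|=m|G|$, Corollary~\ref{C:order} follows.
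\end{proof}

\begin{rmk}
Let $n\ge3$, and let $J\subset(0,\pi)$ be an interval of length less than $\pi-\frac\pi n$. The torus $T^n$ immerses in $\Ss^{n+1}$, but by Corollary~\ref{C:essential} it does not do so with principal radii in $J$. Since $\pi-\frac\pi n>\frac\pi2$, Z\"uhlke's question has a negative answer in every dimension $n\ge3$. By Example~\ref{E:lens}, the answer remains negative when $N$ is required to be a spherical space form, whenever $n+2$ is prime.
\end{rmk}

\section{Bands in normed spaces}\label{S:normed}

\begin{proof}[Proof of Theorem~\ref{T:normed}]
We apply Proposition~\ref{P:BU} to the families of Example~\ref{E:waves}. There $q=n$ and $d=1$, so the hypothesis $n!\,\gen W\neq0$ allows any $k\le n+1$. In each case we obtain $e=(c,r,a)$ such that $\gamma_e$ lies in $F(W)$ and has length at least $2kw$.

For (a), take $\omega=\cos$ and $k=n+1$. An ellipse satisfies
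\[
\gamma_e'(\phi)=\tfrac12\big(\gamma_e(\phi+\tfrac\pi2)-\gamma_e(\phi-\tfrac\pi2)\big).
\]
If it lies in the unit ball, its speed is therefore at most $1$. Hence $2(n+1)w\le2\pi$.

For (b), take $k=n+1$ and let $\omega(\phi)=1-\frac2\pi|\phi|$ for $|\phi|\le\pi$. As $\gamma_e$ lies in the cube, $r|a_m|\le1$ for all $m$. So its speed in the sup norm is at most $\frac2\pi$. Hence $2(n+1)w\le4$.

For (c), we use the remaining parameters to spread the ellipse over many coordinates. Take
\[
\omega=\cos,\qquad j=\big\lceil\tfrac{n+1}3\big\rceil,\qquad k=n+2-j\ \ge\ \tfrac23(n+1).
\]
Then $q+1-k=j-1$. Let $\mu(a)$ be the $j$-th largest of $|a_1|,\dots,|a_{n+1}|$, and define $\eta$ by
\[
\eta_l(c,r,a)=\sum_{m=1}^{n+1}m^l\,\max\{|a_m|-\mu(a),0\}\,a_m\qquad(1\le l\le j-1).
\]
This map is continuous and has weight $1$. At most $j-1$ indices $m$ contribute to the sums, and any $j-1$ columns of the Vandermonde matrix $(m^l)$ are linearly independent. Thus $\eta(e)=0$ forces
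\[
\max_m|a_m|=\mu(a)\le j^{-1/2}.
\]
The mean of $|\gamma_e|^2$ is $|c|^2+\frac12r^2$, and it is at most $1$, so $r\le\sqrt2$. Consequently the speed of $\gamma_e$ in the sup norm is at most $\sqrt{2/j}$, and
\[
w\ \le\ \frac{\pi}{k}\sqrt{\frac2j}\ \le\ \frac{3\pi\sqrt6}{2}\,(n+1)^{-3/2}\ <\ 12\,(n+1)^{-3/2}.
\]

Sharpness comes from Gromov's nested tori \cite{Gromov1,Gromov2}, with nearly square cross-sections in place of round ones. Fix a large even integer $p$. For $m$ a power of $2$, define $h_m\colon\R^m\to\R$ recursively by
\[
h_1(x)=x,\qquad h_{2m}(x,y)=2\big(h_m(x)^p+h_m(y)^p\big)^{1/p}-1 .
\]
Each doubling multiplies the Lipschitz constant for the sup norm by at most $2^{1+1/p}$. So that of $h_m$ is at most $m^{1+1/p}$.

We claim that $U_m=\{|h_m|<1\}$ lies in $(-1,1)^m$, and that $h_m\colon U_m\to(-1,1)$ is a trivial smooth bundle with fiber $T^{m-1}$. This is clear for $m=1$. If it holds for $m$, then $U_m\times U_m\cong T^{2m-2}\times(-1,1)^2$. Under this identification $U_{2m}$ is the product of $T^{2m-2}$ with the punctured open unit disk of the $\ell^p$ norm. This gives the claim for $2m$.

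For $m=n+1$, the set $\{|h_m|\le1-\delta\}$ is therefore a band $T^n\times[0,1]$ in the cube. Its width is at least $2(1-\delta)\,m^{-1-1/p}$, which tends to $\frac2{n+1}$ as $\delta\to0$ and $p\to\infty$. After scaling by $(n+1)^{-1/2}$, these bands lie in the euclidean unit ball and have width as close as desired to $2(n+1)^{-3/2}$.
\end{proof}

\begin{qtn}
Let $w_n$ be the supremum of the widths, in the round metric, of bands $T^n\times[0,1]$ immersed in $\Ss^{n+1}$. Gromov's construction and Theorem~\ref{T:circles} give
\[
c\,n^{-3/2}\le w_n\le\frac\pi n
\]
for some $c>0$. Does $n\,w_n$ tend to $0$? In the proof of Theorem~\ref{T:normed}\,(c), the extra factor $n^{-1/2}$ comes from making the loop nearly orthogonal to $n+1$ fixed directions. In the round metric one would need it to be nearly orthogonal to the moving normal of the band.
\end{qtn}

\begin{qtn}
Is the factor $2(k-1)!$ in Theorem~\ref{T:main} optimal for large $k$? For instance, given a prime $p$, are there hypersurfaces $N^n\to\Ss^{n+1}$ of arbitrarily large dimension, with $\gen N$ of order $p$, whose curvature is bounded in terms of $p$ alone?
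\end{qtn}

\end{document}
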